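\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title[Devil's staircase interfaces for stochastic porous media equations]{Recurrent waiting times and devil's staircase interfaces for stochastic porous media equations with nonlinear conservative noise}
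\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35K65, 35R60, 60H15, 28A78}
\keywords{Porous media equation, conservative noise, free boundary, waiting times, Hausdorff dimension}

\begin{document}

\begin{abstract}
We describe how the support of kinetic solutions to $\d u=\Delta(u^m)\,\d t-\diver(u^n\circ\d W)$ evolves at positive times, in any dimension and for smooth, non-degenerate, spatially colored noise. The support never recedes. If $1<n<(m+1)/2$, then at every fixed positive time a waiting time phenomenon occurs almost surely for all balls outside the support, with no flatness assumption on the initial datum and however weak the noise is. The distance from a point to the support is a devil's staircase, and the set of times at which it decreases has Hausdorff dimension exactly $1/2$. At the critical exponent $n=(m+1)/2$, staircases occur if the noise intensity exceeds $8m/(m^2-1)$. This value is sharp: below it, for spatially constant noise in one dimension, an interface that has started to move never stops, as in the deterministic case.
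\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the motion of the free boundary of non-negative solutions to
\begin{equation}\label{sPME}\tag{sPME}
\begin{cases}
\d u=\Delta(u^m)\,\d t-\diver(u^n\circ\d W),\\
u(0)=u_0
\end{cases}
\end{equation}
on the torus $\T^d=\R^d/\mathbb Z^d$. Here $W$ is a Wiener process which is colored in space, $m>1$ and $1<n\le(m+1)/2$. We call $n$ \emph{subcritical} if $n<(m+1)/2$, and \emph{critical} otherwise.

For the deterministic porous media equation, waiting can only happen at the beginning. The interface may rest for a while if the initial datum is flat, but after it has started to move it never rests again. For \eqref{sPME}, Gr\"un, Sauerbrey and Utley \cite{GSU} recently proved finite speed of propagation and found flatness conditions on $u_0$ which ensure an initial waiting time. They left open whether the support can recede \cite[Remark 2.5]{GSU}, and their results do not describe the interface once it is moving.

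We show that the noise changes this motion completely. Consider
\[
R(t,x)=\dist(x,\supp u(t)).
\]
By Theorem \ref{thm:mono}, $R(\cdot,x)$ is continuous and decreases to zero. Our main result, Theorem \ref{thm:main}, states that for subcritical $n$ it is a \emph{devil's staircase}: it is locally constant on an open set of times of full measure, and its entire decrease takes place on a set of Hausdorff dimension $1/2$. Thus the noise itself creates the flatness needed for waiting, again and again, from arbitrary bounded data. For critical $n$ there is a phase transition in the intensity of the noise, see Theorems \ref{thm:main} and \ref{thm:sharp}.

\subsection{Interfaces of stochastic porous media equations: State of the art}
The deterministic result just mentioned is due to Knerr \cite{Kn} in one dimension and to Caffarelli and Friedman \cite{CF} in general, see also \cite{Va}. For source-type noise, finite speed of propagation was proved in \cite{BR,Ge,FiG}, and \cite{FiG} also gives conditions for an initial waiting time. Conservative noise is treated in \cite{GSU} for $n>1$ and by Sauerbrey and Utley \cite{SU} for $n=1$. In the latter case initial waiting times are found relative to a stochastic flow, together with an almost matching necessary condition. None of these works on stochastic equations addresses whether a moving interface comes to rest again.

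The earlier work closest to our mechanism is that of Gassiat and Gess \cite{GG} on stochastic Hamilton--Jacobi equations. For $d=1$, $n=2$, $m\ge3$ and spatially constant noise, their results apply to the primitive of $u$ and bound $|\partial_xu|$ by the reciprocals of reflected Bessel processes. This yields Lipschitz regularity at fixed times if the noise is strong compared with $\|u_0\|_\infty^{m-3}$. For $m=3$ they show that their critical intensity is optimal, and after rescaling it coincides with ours. The idea that an inverse slope follows a Bessel process is taken from \cite{GG}. The proof given there relies on inf- and sup-convolutions for the quadratic Hamiltonian, which are not available for \eqref{sPME} if $d\ge2$, if $n\ne2$, or if the noise is colored. We also mention \cite{GGLS}, where the range of dependence of first order Hamilton--Jacobi equations is related to the successive extrema of the driving path.

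\subsection{Discussion of the results}
In the subcritical case we need no restriction on the dimension, on the geometry of the initial support, or on the size of the noise relative to the datum. The exceptional set of times is small simultaneously for all points of the torus. At a fixed time, $u$ vanishes at least like $\dist^{1/(n-1)}$ near every ball outside the support. Hence the pressure $u^{m-1}$ vanishes there at least quadratically, and the position of the interface cannot be recovered by integrating Darcy's law.

We ask more of the data than \cite{GSU} does: $u_0$ is bounded, and the noise is smooth and non-degenerate. Moreover, our lower bound on the duration of a rest depends on the radius of the ball considered, so we do not claim that the support as a set is locally constant in time. For critical $n$, we prove sharpness of the threshold only for constant noise in one dimension, and we determine neither the behavior at the threshold nor the exact dimension above it.

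\subsection{Applications}
The fluctuating hydrodynamics of zero range processes leads to \eqref{sPME} with $n=m/2$, see \cite{DSZ,FG24}. This exponent is subcritical for every $m>2$. In these models with correlated noise, the front therefore advances along a staircase for every positive noise amplitude, although the front of the limiting deterministic equation never stops.

\subsection{Strategy of the proof}
Let $d=1$, let $W$ be constant in space, and put $p=u^{n-1}$. Inserting the profile $p=x_+/\ell(t)$ into \eqref{sPME} formally gives
\begin{equation}\label{eq:heur}
\d\ell=n\,\d W-\frac{mb\,p^{a-2}}{\ell}\,\d t,\qquad a=\frac{m-1}{n-1}\ge2,\quad b=\frac{m}{n-1}-1.
\end{equation}
The front rests as long as $\ell>0$. It can come to rest again if $\ell$ can leave zero, which is the case if the coefficient of the drift is small enough. For subcritical $n$ we have $a>2$, so this coefficient is arbitrarily small wherever $u$ is small. Then $\ell$ behaves like a reflected Brownian motion, whose zero set has dimension $1/2$.

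Three steps make this rigorous. First, we derive a pathwise comparison principle by transporting test functions along the characteristics, an idea from \cite{LPS,FG19} which is also used in \cite{SU}. It allows for barriers which anticipate the noise. Second, we show that $u$ is uniformly small near every ball outside its support. Here we follow Krylov's approach to boundary regularity through a square root law \cite{Kr,Ger}. Third, we run \eqref{eq:heur} \emph{backward} in time, so that leaving zero becomes hitting zero. A chaining argument over the scales of $\ell$ shows that zero is hit simultaneously for all boundary points and normal directions, with a probability estimate of optimal order.

Monotonicity of the support and sharpness of the threshold are proved with negative powers of weighted masses, in the spirit of Chipot and Sideris \cite{CS}.

\subsection{Organization of the manuscript}
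Section \ref{sec:results} contains the assumptions and the results, and Section \ref{sec:aux} introduces the characteristic flow. The barrier estimates are derived in Section \ref{sec:barriers}, and the theorems are proved in Section \ref{sec:proofs}. The proofs of three auxiliary lemmas are given in the appendices.

\section{Preliminaries and rigorous statement of our results}\label{sec:results}

\subsection{Assumptions and background on kinetic solutions}
Let $(\beta_k)_{k\in\N}$ be independent $\R^d$-valued Brownian motions with respect to a complete, right-continuous filtration $(\cF_t)$. Throughout, we assume
\begin{gather}
m>1,\qquad \sigma(v)=v^n,\qquad 1<n\le(m+1)/2,\tag{A1}\\
u_0\in L^\infty(\T^d),\qquad u_0\ge0,\qquad u_0\not\equiv0,\tag{A2}\\
W(t,x)=\sum_k\psi_k(x)\beta_k(t),\qquad \sum_k\|\psi_k\|_{C^N}^2<\infty\quad\text{for all }N\in\N.\tag{A3}
\end{gather}
With $\Psi_1=\sum_k\psi_k^2$, $\Psi_2=\frac12\nabla\Psi_1$ and $\Psi_3=\sum_k|\nabla\psi_k|^2$, we also assume
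\begin{equation}\tag{A4}
\Psi_{\min}:=\min_{\T^d}\Psi_1>0.
\end{equation}

Let $\chi_t(x,v)=\mathbf 1_{\{0<v<u(t,x)\}}$, write $\langle\cdot,\cdot\rangle$ for the pairing on $\T^d\times(0,\infty)$, and set
\[
A_{k,i}=\sigma'(v)\psi_k\,\partial_{x_i}-\sigma(v)\,\partial_i\psi_k\,\partial_v .
\]

\begin{defn}[Kinetic solution, \cite{FG24}]\label{def:kin}
A kinetic solution on $[0,T]$ is a non-negative, adapted, continuous $L^1(\T^d)$-valued process $u$ with constant mass, such that $\sigma(u)\in L^2(\Omega\times[0,T]\times\T^d)$ and $(u\wedge K)\vee K^{-1}\in L^2(\Omega\times[0,T];H^1)$ for all $K\in\N$. In addition, there is a predictable, locally finite random measure $q$ on $\T^d\times(0,\infty)\times[0,T]$ with
\begin{equation}\label{eq:q}
q\ge m\,\delta(v-u)v^{m-1}|\nabla u|^2,\qquad \lim_{L\to\infty}\E\,q(\T^d\times[L,L+1]\times[0,T])=0,
\end{equation}
such that for every $\varphi\in C_c^\infty(\T^d\times(0,\infty))$, almost surely for all $t$,
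\begin{align}\label{eq:kin}
\langle\chi_t,\varphi\rangle={}&\langle\chi_0,\varphi\rangle-m\int_0^t\!\!\int u^{m-1}\nabla u\cdot(\nabla\varphi)(x,u)-\int_0^t\!\!\int\partial_v\varphi\,\d q\\
&+\frac12\sum_{k,i}\int_0^t\langle\chi,A_{k,i}^2\varphi\rangle\,\d s+\sum_{k,i}\int_0^t\langle\chi,A_{k,i}\varphi\rangle\,\d\beta_k^{(i)}.\notag
\end{align}
\end{defn}

The $A_{k,i}$ are divergence free, so $\langle\chi,A_{k,i}\varphi\rangle=-\int\varphi(x,u)\partial_i(\psi_k\sigma(u))$. Applying this to $\varphi$ and to $A_{k,i}\varphi$ shows that \eqref{eq:kin} is the equation in \cite[Definition 2.2]{GSU}. By \cite[Theorems 4.6 and 5.25]{FG24} there is a unique kinetic solution for every $T$, and hence on $[0,\infty)$. We denote it by $u$.

Since $u_0$ is bounded, \cite[Corollaries 4.3 and 4.5]{GSU} show that $u$ belongs to $L^r(\Omega\times[0,T]\times\T^d)$ for every $r<\infty$, and that it is the limit in these spaces of weak solutions to viscous regularizations. Passing to the limit in the weak formulation of the latter gives, for $w\in C^2(\T^d)$,
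\begin{equation}\label{eq:weak}
\d\int uw=\int\Bigl(u^m\Delta w+u^{2n-1}\bigl(c_n\Psi_1\Delta w+c_n'\Psi_2\cdot\nabla w\bigr)\Bigr)\d t+\sum_k\Bigl(\int u^n\psi_k\nabla w\Bigr)\cdot\d\beta_k,
\end{equation}
where $c_n=\frac{n^2}{2(2n-1)}>\frac12$ and $c_n'=\frac{n}{2(2n-1)}$.

\subsection{Rigorous statement of results}
Balls are open. An open set is \emph{dry} at time $t$ if $u(t)$ vanishes almost everywhere on it. Thus $R(t,x)$ is the radius of the largest dry ball centered at $x$.

\begin{defn}[Motion times]
For $x\in\T^d$, let $\cM(x)$ be the set of $t>0$ such that $R(t,x)>0$ and $R(\cdot,x)$ is constant in no neighborhood of $t$. For $\rho>0$, let $\cN_\rho$ be the set of $t>0$ which have no neighborhood on which all the functions $\max\{R(\cdot,x),\rho\}$, $x\in\T^d$, are constant. We put $\cN=\bigcup_{\rho>0}\cN_\rho$.
\end{defn}

The sets $\cN_\rho$ increase as $\rho\downarrow0$, and $\cM(x)\subset\cN$ for all $x$. If $t\notin\cN$, then every ball which is dry at time $t$ stays dry for a positive time. This is the waiting time phenomenon of \cite[Definition 2.4]{GSU}, for the solution restarted at $t$.

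\begin{thm}[The support never recedes]\label{thm:mono}
Almost surely, $t\mapsto\supp u(t)$ is non-decreasing, is continuous in the Hausdorff distance, and converges to $\T^d$ as $t\to\infty$. For every $x$, the function $R(\cdot,x)$ is H\"older continuous of every order below $1/2$ on each compact interval on which it is positive.
\end{thm}

The critical noise intensity is
\[
\Psi_c=\frac{8m}{m^2-1}.
\]

\begin{thm}[Devil's staircases]\label{thm:main}
Assume that either $n<(m+1)/2$, in which case we put $D=\frac12$, or that $n=(m+1)/2$ and $\Psi_{\min}>\Psi_c$, in which case we put $D=\frac12+\frac{\Psi_c}{2\Psi_{\min}}<1$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\dim_H\cN\le D$.
\item Almost surely, for every $x\in\T^d$ and every open interval $I\subset(0,\infty)$ on which $R(\cdot,x)$ is not constant,
\[
\tfrac12\le\dim_H(\cM(x)\cap I)\le D.
\]
\item Fix $t>0$. Almost surely $t\notin\cN$, and for every $\rho>0$ there is a random $C<\infty$ such that
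\[
u(t,\cdot)\le C\dist(\cdot,B)^{1/(n-1)}
\]
for all balls $B$ of radius at least $\rho$ which are dry at time $t$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness of the critical intensity]\label{thm:sharp}
Let $d=1$, $n=(m+1)/2$ and $W=\sqrt\Psi\,\beta_1$ with a constant $0<\Psi<\Psi_c$. Almost surely, for all $x$ and $t$,
\[
0<R(t,x)<R(0,x)\quad\Longrightarrow\quad R(t',x)<R(t,x)\quad\text{for all }t'>t.
\]
\end{thm}

\section{Notation and auxiliary results}\label{sec:aux}

We put $\gamma=1/(n-1)$ and $p=u^{n-1}$, and we keep $a=(m-1)\gamma$ and $b=m\gamma-1$ from \eqref{eq:heur}. Then $b>1$, and $a\ge2$ with equality exactly for critical $n$. For positive $g\in C^2$,
\[
\Delta(g^{\gamma m})=\gamma g^{\gamma-1}\cL g,\qquad \cL g:=m\bigl(g^a\Delta g+b\,g^{a-1}|\nabla g|^2\bigr).
\]
We write $W_{s,t}=W(t)-W(s)$. Inequalities involving $p(t)$ hold almost everywhere in space at every indicated time. We fix an arbitrary time horizon $T$.

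\begin{lemma}\label{lem:bounded}
Almost surely, $\sup_{t\le T}\|u(t)\|_\infty<\infty$.
\end{lemma}

For pathwise statements it therefore suffices to work on the event $\Omega_P=\{p\le P\text{ on }[0,T]\times\T^d\}$ with a fixed $P\in\N$. In the variable $z=v^{n-1}$,
\[
A_{k,i}=nz\psi_k\,\partial_{x_i}-(n-1)z^2\partial_i\psi_k\,\partial_z
\]
is smooth on $\T^d\times\R$. Choose $\vartheta\in C_c^\infty((-2,P+2))$ with $\vartheta=1$ on $[-1,P+1]$, and put $\tilde A_{k,i}=\vartheta(z)A_{k,i}$. By \cite[Theorem 4.6.5]{Ku}, the equation $\d\Phi=\sum\tilde A_{k,i}(\Phi)\circ\d\beta_k^{(i)}$ generates a flow $\Phi_{s,t}$ of smooth diffeomorphisms. It fixes every point with $z=0$ or $z\ge P+2$. For $z>0$ we pass freely between the variables $z$ and $v$, but norms always refer to $(x,z)$. Let
\[
\Xi(s,t)=\sup_{r\in[s,t]}\|\Phi_{s,r}-\id\|_{C^2},\qquad V_{s,t}(y,z)=\vartheta(z)\bigl(nzW_{s,t}(y),\,-(n-1)z^2\diver W_{s,t}(y)\bigr).
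\]

\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=(\roman*)]
\item For each $\alpha<1/2$ there is almost surely a $C<\infty$ such that, for $0\le s\le t\le T$,
\[
\|W_{s,t}\|_{C^3}+\Xi(s,t)\le C(t-s)^\alpha,\qquad\|\Phi_{s,t}-\id-V_{s,t}\|_{C^2}\le C(t-s)^{2\alpha}.
\]
\item There is a deterministic $K\ge1$ with the following property. Given $t_0>0$, almost surely for all large $N$ and all $t\in[t_0,T]$ there is an integer $j\in[N,2N]$ with $\Xi(t-4^{-j},t)\le K2^{-j}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:path}
Almost surely on $\Omega_P$, the following holds for all $0\le s\le t\le T$ and all $\varphi_0\in C_c^1([s,t]\times\T^d\times(0,\infty))$. With $\varphi(r)=\varphi_0(r)\circ\Phi_{s,r}^{-1}$ and $\dot\varphi(r)=\partial_r\varphi_0(r)\circ\Phi_{s,r}^{-1}$,
\begin{equation}\label{eq:path}
\langle\chi_r,\varphi(r)\rangle\Big|_{r=s}^{r=t}=\int_s^t\langle\chi,\dot\varphi\rangle-m\int_s^t\!\!\int u^{m-1}\nabla u\cdot(\nabla\varphi)(x,u)-\int_s^t\!\!\int\partial_v\varphi\,\d q.
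\end{equation}
\end{lemma}

The null set does not depend on $s$, $t$ or $\varphi_0$, so these may be chosen with knowledge of the whole path.

\section{Barrier estimates for kinetic solutions}\label{sec:barriers}

\subsection{Monotonicity of the support}

\begin{prop}\label{prop:mono}
Almost surely, $\supp u(s)\subset\supp u(t)$ for all $s\le t$, and no ball is dry at all times.
\end{prop}

\begin{proof}
Let $B=B_r(x_0)$ with $r<1/2$, and let $w=f_+^N$ with $f=r^2-|x-x_0|^2$ and $N\ge3$. In $B$ we have $2d\,f\le|\nabla f|^2+Cf^2$, and therefore
\[
\Delta w\ge(1-2/N)|\nabla w|^2/w-Cw.
\]
Put $M=\int uw$ and $J=\int_Bu^{2n-1}\Psi_1|\nabla w|^2/w$. By \eqref{eq:weak} and the Cauchy--Schwarz inequality, $\d\langle M\rangle\le MJ\,\d t$. Recall that $c_n>1/2$ and $|\Psi_2|^2\le\Psi_1\Psi_3$. For $N$ large and $\varsigma>0$ small, Young's inequality thus shows that the drift of $M$ is at least
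\[
\tfrac{1+\varsigma}{2}J-K_tM,\qquad K_t=C\bigl(1+\|u(t)\|_\infty^{m-1}\bigr).
\]
Fix $t_1\ge0$. On $\{M(t_1)>0\}$, It\^o's formula shows that $M^{-\varsigma}\exp(-\varsigma\int_{t_1}^tK)$ is a non-negative local supermartingale up to the first zero of $M$ after $t_1$. It is almost surely bounded, so by Lemma \ref{lem:bounded} there is no such zero. Applying this to rational $t_1$, $r$ and $x_0$, and using the continuity of $M$, we obtain the first claim.

For the second, choose a smooth $g\ge0$ on $\T^d$ all of whose critical points lie in $B$. To find one, move the critical points of a Morse function by a diffeomorphism. By (A4), for large $K$ the function $w=e^{Kg}$ satisfies $\Delta w\ge1$ and $c_n\Psi_1\Delta w+c_n'\Psi_2\cdot\nabla w\ge0$ outside $B$. As long as $B$ is dry, the drift of the bounded process $\int uw$ is at least $\int u^m\ge\|u_0\|_1^m>0$. Hence the time for which $B$ stays dry has finite expectation. Countably many balls suffice to conclude.
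\end{proof}

In the rest of this section we argue pathwise on $\Omega_P$, outside a null set. By Proposition \ref{prop:mono}, a set which is dry at some time is dry at all earlier times.

\subsection{A comparison principle}
Let $[s,t]\subset[0,T]$, and let $g\colon[s,t]\times\T^d\to(0,\infty)$ be $C^1$ with continuous second spatial derivatives. Write $\Xi=\Xi(s,t)$ and $\Lambda=1+|\nabla g|$.

\begin{lemma}\label{lem:comp}
There are $e_0,C_0>0$, depending only on $(d,m,n,P)$, with the following properties. If $\Xi\Lambda\le e_0$ everywhere, then $\Phi_{s,r}$ maps the graph of $g(r)$ onto the graph of a positive function $\bar p(r)$, for each $r\in[s,t]$. Call $y$ the \emph{foot point} of $(r,x)$ if $\Phi_{s,r}(y,g(r,y))=(x,\bar p(r,x))$. Suppose also that $p(s)\le g(s)$, and that for almost every $(r,x)$ with $p>\bar p$ we have
\begin{equation}\label{eq:super}
\partial_tg-\cL g\ge C_0\,\Xi\Lambda\bigl(|\partial_tg|+g^a|D^2g|+g^{a-1}\Lambda^2\bigr)
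\end{equation}
at the foot point. Then $p(r)\le\bar p(r)$ for all $r\in[s,t]$.
\end{lemma}

Since $\Phi-\id$ vanishes at $z=0$, the foot point satisfies
\begin{equation}\label{eq:foot}
|x-y|\le\Xi,\qquad|\bar p(r,x)-g(r,y)|\le\Xi\min\{1,g(r,y)\}.
\end{equation}

\begin{proof}
\emph{The transported graph.} Let $(Y,Z)=\Phi_{s,r}^{-1}(x,z)$, and put $f=Z-g(r,Y)$ and $\dot f=-\partial_tg(r,Y)$. Evaluate $g$ and $e=\Xi\Lambda$ at $(r,Y)$. As $\|\Phi_{s,r}^{-1}-\id\|_{C^2}\le C\Xi$, we have
\begin{gather*}
f_z=1+O(e),\qquad\nabla f=-\nabla g+O(e),\\
|D^2f+D^2g|+|\nabla f_z|\le C(\Xi|D^2g|+e),\qquad|f_{zz}|\le C(\Xi^2|D^2g|+e).
\end{gather*}
For small $e_0$, the function $f$ is increasing in $z$, and it is negative at $z=0$. So each level set $\{f=\varsigma\}$ with $\varsigma\ge0$ is the graph of a positive function $\bar p_\varsigma$, and $\bar p=\bar p_0$. Implicit differentiation gives
\[
\nabla\bar p=\nabla g+O(e\Lambda),\qquad D^2\bar p=D^2g+O(e|D^2g|+e\Lambda^2).
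\]
Near points with $g\ge P+2$ the flow is the identity. Together with \eqref{eq:foot}, this yields, for a suitable $C_0$,
\begin{equation}\label{eq:res}
\cL\bar p+\dot f/f_z\le\cL g-\partial_tg+C_0e\bigl(|\partial_tg|+g^a|D^2g|+g^{a-1}\Lambda^2\bigr)\quad\text{on }\{f=0\}.
\end{equation}

\emph{Comparison.} Now regard $f$ as a function of $v=z^\gamma$, and put $\bar u_\varsigma=\bar p_\varsigma^\gamma$. Let $H$ be smooth and non-decreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[\eta,\infty)$. We use $\varphi=H(f)$ in \eqref{eq:path}, cut off on $L\le v\le L+1$. For large $L$ the cutoff only affects the term with $q$, and by \eqref{eq:q} its contribution tends to zero along a sequence $L\to\infty$. We have $\partial_vH(f)\ge0$. With $F(r,x)=f(r,x,u(r,x))$, the lower bound in \eqref{eq:q} therefore bounds the last two terms in \eqref{eq:path} from above by the integral of
\[
-mu^{m-1}H'(F)\,\nabla u\cdot(\nabla f+f_v\nabla u)=-mu^{m-1}H'(F)\,\frac{(\nabla F-\nabla f)\cdot\nabla F}{f_v}\le-H'(F)\,\nabla F\cdot(\nabla\bar u_\varsigma^m)\big|_{\varsigma=F}.
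\]
The divergence of the vector field $\int_0^{F}H'(\varsigma)\nabla\bar u_\varsigma^m\,\d\varsigma$ has integral zero over $\T^d$. Hence the right-hand side has the same integral as $\int_0^FH'(\varsigma)\Delta\bar u_\varsigma^m\,\d\varsigma$. Substituting $\varsigma=f$ in the term with $\dot\varphi=H'(f)\dot f$, we obtain for $t'\in[s,t]$
\[
\langle\chi_r,H(f)\rangle\Big|_{r=s}^{r=t'}\le\int_0^\eta H'(\varsigma)\int_s^{t'}\!\!\int_{\{u>\bar u_\varsigma\}}\Bigl(\Delta\bar u_\varsigma^m+\frac{\dot f}{f_v}(r,x,\bar u_\varsigma)\Bigr)\,\d x\,\d r\,\d\varsigma.
\]
Letting $\eta\to0$ and using $p(s)\le g(s)$, we find
\[
\int\bigl(u(t')-\bar u_0(t')\bigr)_+\le\int_s^{t'}\!\!\int_{\{p>\bar p\}}\gamma\bar p^{\gamma-1}\bigl(\cL\bar p+\dot f/f_z\bigr).
\]
The right-hand side is non-positive by \eqref{eq:super} and \eqref{eq:res}.
\end{proof}

\subsection{Smallness near dry balls}

\begin{lemma}\label{lem:decay}
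Let $K\ge1$, $p_0\in(0,1]$ and $\rho\in(0,1/4]$. There are deterministic $A\ge2$ and $\eta,r_*>0$ such that the following holds for $r\le r_*$, $\lambda\in[p_0,P]$ and $t=s+r^2$. Let $B$ be a ball of radius $\rho$ which is dry at time $t$, and let $\Xi(s,t)\le Kr$. If $p\le\lambda$ on $[s,t]\times\{\dist(\cdot,B)\le Ar\}$, then
\[
p\le\lambda-\eta\quad\text{on }[t-r^2/2,t]\times\{\dist(\cdot,B)\le r\}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the signed distance to $B$, negative inside, and put $\xi=\phi/r$ and $c=2K+6$. We denote the rescaled time by $\tau\in[0,1]$, so that the time is $s+r^2\tau$. Let $\hat\xi$ be a smooth non-decreasing function of $\xi$ which equals $\xi$ on $[-K-1,c+2]$ and is locally constant outside $[-K-2,c+3]$. Let $G$ be smooth and non-decreasing, with $G=0$ on $(-\infty,c+2]$, $G=P+1$ on $[A-K,\infty)$ and $G'\le C/A$. We use
\[
g=\lambda+\eta(1-E)+G(\xi),\qquad E=\exp\bigl(\mu(c\tau-\hat\xi)\bigr),
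\]
where $\mu\ge1$ is fixed with $m(p_0/2)^a\mu^2\ge\mu c+2$. Then $E$ lies between two positive constants. We choose $A$ large, then $\eta$ small, and then $r_*\ll\eta$ with $Ar_*\le\rho/2$. Then $g$ is smooth, $g\ge p_0/2$, and
\[
\Xi\Lambda\le K(r+C\eta+C/A)\le e_0.
\]
At $\tau=0$ we have $g\ge\lambda+G$ outside $B$, so $p(s)\le g(s)$.

We distinguish cases according to the value of $\xi$ at the foot point of $x$, using \eqref{eq:foot}. If $\xi<-K$, then $x\in B$ and $p=0$. If $c+1\le\xi\le A-K$, then $E\le1/2$, and $\bar p\ge\lambda+\eta/2-Kr\ge\lambda\ge p$. If $\xi\ge A-K$, then $\bar p\ge P\ge p$. In the remaining range $-K\le\xi\le c+1$,
\[
\partial_tg-\cL g=\frac{\eta E}{r^2}\bigl(-\mu c+mg^a\mu^2-mg^a\mu r\Delta\phi-mbg^{a-1}\eta\mu^2E\bigr)\ge\frac{\eta E}{r^2},
\]
whereas the right-hand side of \eqref{eq:super} is at most $C(r+\eta)\eta/r^2$. So Lemma \ref{lem:comp} gives $p\le\bar p$.

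If $\dist(x,B)\le r$ and $\tau\ge1/2$, the foot point has $\xi\le K+1$. Hence $E\ge e^{2\mu}\ge3$, and $\bar p\le\lambda-2\eta+Kr\le\lambda-\eta$.
\end{proof}

\begin{prop}\label{prop:small}
Let $p_0\in(0,1]$, $\rho\in(0,1/4]$ and $t_0>0$. There is a random $r_0>0$ such that $p(t)\le p_0$ on $\{\dist(\cdot,B)\le r_0\}$, for all $t\in[t_0,T]$ and all balls $B$ of radius $\rho$ which are dry at time $t$.
\end{prop}

\begin{proof}
Take $K$ from Lemma \ref{lem:flow}(ii), take $A$ and $\eta$ from Lemma \ref{lem:decay}, and let $J=\lceil P/\eta\rceil$. Choose integers $N_1<\dots<N_J$ with $N_1$ large and $2^{N_{i+1}-2N_i}\ge A$. For each $t$ there are $r_i\in[2^{-2N_i},2^{-N_i}]$ with $\Xi(t-r_i^2,t)\le Kr_i$. They satisfy $Ar_{i+1}\le r_i$ and $r_{i+1}^2\le r_i^2/2$. Starting from $\lambda=P$, we apply Lemma \ref{lem:decay} at the scales $r_1,r_2,\dots$ until the bound has dropped below $p_0$. This takes at most $J$ steps, so $r_0=2^{-2N_J}$ works.
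\end{proof}

\subsection{Linear barriers}\label{ss:linear}
Fix $\rho\in(0,1/4]$, $t_0>0$, $p_0\in(0,1]$, $\eps\in(0,1/8)$ and $\kappa_1>mb\,p_0^{a-2}$. For $\theta=(y_0,\nu)\in\T^d\times S^{d-1}$, let
\[
B_\theta=B_\rho(y_0-\rho\nu),\qquad B'_\theta=B_{\rho/2}(y_0-\tfrac\rho2\nu),
\]
and let $\phi=\phi_\theta$ be the signed distance to $B'_\theta$. Both balls have the outer normal $\nu=\nabla\phi(y_0)$ at $y_0$. Put $y_0=0$ for a moment. Outside $B_\theta$ we have $|x|^2+2\rho x\cdot\nu\ge0$, and so $|x+\rho\nu/2|^2\ge|x|^2/2+\rho^2/4$. Consequently,
\begin{equation}\label{eq:geom}
x\notin B_\theta,\quad\phi(x)\le\rho/4\qquad\Longrightarrow\qquad|x-y_0|^2\le3\rho\,\phi(x).
\end{equation}
In the next lemma, constants and the terms $o(1)$, which refer to $\ell\to0$, may be random. They are uniform in $\theta$, $c$, $s$ and $t$.

\begin{lemma}\label{lem:step}
There is a random $\ell_*>0$ such that the following holds for all $\theta$, $0<\ell\le\ell_*$, $c\in[0,\rho/4]$ and $[s,t]\subset[0,T]$ with $t-s\le\ell^{2+\eps}$. Suppose that $p(s)\le(\phi+c)_+/\ell$.
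\begin{enumerate}[label=(\roman*)]
\item We have $p(t)\le2(\phi+c)_+/\ell$.
\item If $s\ge t_0$ and $B_\theta$ is dry at time $t$, then $p(t)\le(\phi+c)_+/\ell'$, where
\[
\ell'=\ell+n\,\nu\cdot W_{s,t}(y_0)-\kappa_1\frac{t-s}{\ell}-\ell^{5/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:flow}(i) with $\alpha\in(\frac1{2+\eps},\frac12)$, so that $(t-s)^\alpha$ and $\Xi$ are $o(\ell)$. For (i) let $p_1=P+1/2$ and $\bar\kappa=2mb\,p_1^{a-2}$. For (ii) let $p_1=p_0$ and $\bar\kappa=\kappa_1$. Put $\lambda(r)=\ell-\bar\kappa(r-s)/\ell$. Both $\lambda$ and $\ell'$ equal $\ell(1+o(1))$.

\emph{The barrier.} For small $\eta>0$, the function $G(\varsigma)=(\eta^{b+1}+\varsigma_+^{b+1})^{1/(b+1)}$ is convex and $C^2$. It satisfies
\[
\varsigma_+\le G\le\varsigma_++\eta,\qquad0\le G'\le1,\qquad GG''+bG'^2=b(\varsigma_+/G)^{b-1}\le b.
\]
Let $h$ be smooth and non-decreasing, with $h(z)=z$ for $z\le P+1$ and $h$ constant on $[P+2,\infty)$. We use
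\[
g(r,y)=h\bigl(G(\phi(y)+c)/\lambda(r)\bigr).
\]
This function varies in space only where $\phi$ is smooth. We have $p(s)\le g(s)$ and $\Lambda\le C/\ell$, so $\Xi\Lambda=o(1)$ uniformly in $\eta$.

If $g>P+1/2$ at the foot point, then $\bar p\ge P\ge p$. In case (ii), if $p_0<g\le P+1/2$ at the foot point of $x$, then $\dist(x,B_\theta)\le C\ell$. Proposition \ref{prop:small}, applied with $p_0/2$, then gives $p\le p_0/2\le\bar p$. So it suffices to verify \eqref{eq:super} where $g\le p_1$. There
\[
\partial_tg=\frac{\bar\kappa g}{\ell\lambda},\qquad\cL g=\frac{mg^{a-1}}{\lambda^2}\bigl(GG''+bG'^2+GG'\Delta\phi\bigr)\le\frac{m\,p_1^{a-2}g}{\lambda^2}(b+C\ell).
\]
Hence $\partial_tg-\cL g\ge g\ell^{-2}(\bar\kappa-mb\,p_1^{a-2}-o(1))$. Since $a\ge2$ and $g|D^2g|\le C\ell^{-2}$, the right-hand side of \eqref{eq:super} is $o(1)g\ell^{-2}$. Lemma \ref{lem:comp} gives $p(t)\le\bar p(t)$ for small $\ell$ and all small $\eta$.

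\emph{The transported barrier.} Let $y$ be the foot point of $(t,x)$, and put $z=g(t,y)$ and $\lambda=\lambda(t)$. If $z\ge P+1$, then $\phi(x)+c\ge(P+1)\lambda-\eta-\Xi\ge P\max\{\ell,\ell'\}$, and both claims at $x$ follow from $p\le P$. If $\phi(y)+c\le0$, then $\bar p(t,x)\le2\eta/\lambda$. In the remaining case $\phi(y)+c\ge\lambda z-\eta$. The remainder in Lemma \ref{lem:flow}(i) vanishes at $z=0$, so
\[
x-y=nzW_{s,t}(y)+O(z\ell^2).
\]
Since $\phi$ is convex near $B_\theta'$,
\[
\phi(x)+c+\eta\ge z\bigl(\lambda+n\nabla\phi(y)\cdot W_{s,t}(y)-C\ell^2\bigr).
\]
Together with $\bar p\le z(1+\Xi)$, this gives
\[
\bar p(t,x)\le\frac{\phi(x)+c+\eta}{\ell''},\qquad\ell''=\lambda+n\nabla\phi(y)\cdot W_{s,t}(y)-C\ell^2\ge\frac\ell2.
\]
Letting $\eta\to0$ proves (i). For (ii) we may assume $x\notin B_\theta$. Since $\phi(x)\le C\ell$, \eqref{eq:geom} gives $|y-y_0|\le C\sqrt\ell$. Hence
\[
|\nabla\phi(y)\cdot W_{s,t}(y)-\nu\cdot W_{s,t}(y_0)|\le C\ell^{3/2},
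\]
so that $\ell''\ge\ell'$ for small $\ell$. Letting $\eta\to0$ proves (ii).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Continuity of the support}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Monotonicity and convergence to $\T^d$ follow from Proposition \ref{prop:mono} and compactness. Let $s<t\le T$ be so close that $\ell=(t-s)^{1/(2+\eps)}$ satisfies $\ell\le\ell_*$ and $P\ell\le\rho/4$. If $B'_\theta$ is dry at time $s$, then $p(s)\le(\phi_\theta+P\ell)_+/\ell$. By Lemma \ref{lem:step}(i), the concentric ball of radius $\rho/2-P\ell$ is dry at time $t$. Every ball of radius at least $\rho/2$ is a union of balls of radius $\rho/2$. Hence
\[
0\le R(s,x)-R(t,x)\le P(t-s)^{1/(2+\eps)}\qquad\text{whenever }R(s,x)\ge\rho/2.
\]
Since $\rho$ and $\eps$ can be taken arbitrarily small, this gives the H\"older continuity. It also shows that $R$ is continuous in $t$ uniformly in $x$, which is continuity in the Hausdorff distance.
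\end{proof}

\subsection{The staircase}
Assume the hypotheses of Theorem \ref{thm:main}. We choose $p_0$ and $\kappa>\kappa_1>mb\,p_0^{a-2}$ such that
\[
\delta:=1-\frac{2\kappa}{n^2\Psi_{\min}}>0.
\]
In the subcritical case, $\kappa$ can be made arbitrarily small by decreasing $p_0$. In the critical case, $\kappa$ can be taken arbitrarily close to $mb=n^2\Psi_c/2$. In both cases, $1-\delta/2$ can be made arbitrarily close to $D$. We take $\eps$ so small that
\[
\delta':=\delta(1-2\eps)-4d\eps>0.
\]

\begin{defn}\label{def:retreat}
An interval $[s,t]$ is a \emph{retreat of size $\ell_1\in(0,1)$ for $\theta'=(y',\nu')$} if there is a continuous function $\ell\colon[s,t]\to[\ell_1/4,\ell_1^{2\eps}]$ with $\ell(t)=\ell_1$ and
\[
\ell(r)=\frac{\ell_1}4+n\,\nu'\cdot W_{s,r}(y')-\kappa\int_s^r\frac{\d r'}{\ell(r')},\qquad r\in[s,t].
\]
\end{defn}

\begin{lemma}\label{lem:retreat}
Almost surely on $\Omega_P$, the following holds for all $\ell_1$ below a random positive threshold. Let $[s,t]\subset[t_0,T]$ be a retreat of size $\ell_1$ for $\theta'$. Let $|\theta-\theta'|\le\ell_1^{2\eps}$ and $c\in[0,\rho/4]$, and let $B_\theta$ be dry at time $t$. Then
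\[
p(s)\le\frac{4(\phi_\theta+c)_+}{\ell_1}\qquad\Longrightarrow\qquad p(t)\le\frac{2(\phi_\theta+c)_+}{\ell_1}.
\]
\end{lemma}

\begin{proof}
Put $s_0=s$ and $s_{i+1}=s_i+\ell(s_i)^{2+\eps}$ as long as $s_i\le t$. This produces finitely many points. We claim that $p(s_i)\le(\phi_\theta+c)_+/\ell(s_i)$ whenever $s_i\le t$. Assume this for $i$, and write $\bar\ell=\ell(s_i)$. On $[s_i,s_{i+1}\wedge t]$ the increments of $W$ are $o(\bar\ell)$ in $C^1$, so $\ell\le\bar\ell(1+o(1))$ there. Also $|\theta-\theta'|\le(4\bar\ell)^{2\eps}$. If $s_{i+1}\le t$, it follows that
\[
\ell(s_{i+1})\le\bar\ell+n\,\nu\cdot W_{s_i,s_{i+1}}(y_0)+C\bar\ell^{\,1+2\eps}-(\kappa-o(1))\,\bar\ell^{\,1+\eps}.
\]
Since $\kappa>\kappa_1$ and $\eps<1/4$, this is at most the number $\ell'$ in Lemma \ref{lem:step}(ii) for the interval $[s_i,s_{i+1}]$. The claim follows by induction. On the last, incomplete interval, the same lemma gives the bound with $\ell'\ge\bar\ell(1-o(1))\ge\ell(t)/2$.
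\end{proof}

\begin{prop}\label{prop:good}
Put $h_j=2^{-(j+1)(2+\eps)}$. For large $j$ and $t\ge2t_0$ there are events $\cG(t,j)$, determined by $W$, with
\[
\P\bigl(\cG(t,j)^c\bigr)\le C2^{-j\delta'}
\]
for a deterministic $C$, and with the following property. Almost surely on $\Omega_P$, if $j$ exceeds a random threshold, $t\in[2t_0,T-1]$ and $\cG(t,j)$ occurs, then every ball $B$ of radius at least $\rho$ which is dry at time $t$ satisfies
\[
p(t)\le2^{j+1}\dist(\cdot,B)
\]
and is still dry at time $t+h_j$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $\ell_i=2^{-i}$. Intersecting $[0,1)^d\times S^{d-1}$ with dyadic cubes in $\R^{2d}$, we obtain nested partitions $\mathcal P_i$ into at most $C2^{4d\eps i}$ cells of diameter at most $\ell_i^{2\eps}$. Mark one point in each cell. For a given $\theta$, let $\theta_i=(y_i,\nu_i)$ be the marked point of its cell in $\mathcal P_i$.

We define times $t=t_j\ge t_{j+1}\ge\dots$ recursively. Given $t_i$, solve
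\begin{equation}\label{eq:back}
\tilde\ell(r)=\ell_i+n\,\nu_i\cdot\bigl(W(t_i-r,y_i)-W(t_i,y_i)\bigr)+\kappa\int_0^r\frac{\d r'}{\tilde\ell(r')}.
\end{equation}
Let $S_i$ be the minimum of $\ell_i^{4\eps}$ and the exit time of $\tilde\ell$ from $(\ell_i/4,\ell_i^{2\eps})$, and put $t_{i+1}=t_i-S_i$. For large $j$, all $t_i$ lie in $[t_0,t]$. We say that step $i$ \emph{succeeds} if $\tilde\ell(S_i)=\ell_i/4$. In this case $[t_{i+1},t_i]$ is a retreat of size $\ell_i$ for $\theta_i$. Let $\cG(t,j)$ be the event that all steps $i\ge j$ succeed for all $\theta$.

\emph{Probability.} The times $t-t_i$ are stopping times for the Wiener process $r\mapsto W(t-r)-W(t)$. Hence the noise in \eqref{eq:back} is a Brownian motion with variance $n^2\Psi_1(y_i)\ge n^2\Psi_{\min}$. By It\^o's formula and the choice of $\delta$, the stopped process $\tilde\ell^{\,\delta}$ is a supermartingale, so $\E\,\tilde\ell(S_i)^\delta\le\ell_i^\delta$. This gives
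\[
\P\bigl(\tilde\ell(S_i)=\ell_i^{2\eps}\bigr)\le\ell_i^{\delta(1-2\eps)},\qquad2\kappa\,\E S_i\le\E\,\tilde\ell(S_i)^2\le\ell_i^{2\eps(2-\delta)+\delta}=\ell_i^{4\eps+\delta(1-2\eps)}.
\]
By Markov's inequality, step $i$ fails with probability at most $C\ell_i^{\delta(1-2\eps)}$. As the partitions are nested, this step depends on $\theta$ only through its cell in $\mathcal P_i$. Summing over the cells and over $i\ge j$ gives the asserted estimate.

\emph{Flatness.} Suppose that $\cG(t,j)$ occurs and that $B_\theta$ is dry at time $t$. Fix $J>j$ and put $c=P\ell_J/4$. Since $B'_\theta$ is dry at time $t_{J+1}$ and $p\le P$, we have $p(t_{J+1})\le4(\phi_\theta+c)_+/\ell_J$. We apply Lemma \ref{lem:retreat} for $i=J,J-1,\dots,j$ in turn. This is possible because $2/\ell_i=4/\ell_{i-1}$. We obtain $p(t)\le2(\phi_\theta+c)_+/\ell_j$, and letting $J\to\infty$ yields
\begin{equation}\label{eq:flat}
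p(t)\le2^{j+1}(\phi_\theta)_+.
\end{equation}
This holds at every Lebesgue point of $p(t)$, simultaneously for all $\theta$ for which $B_\theta$ is dry. By Lemma \ref{lem:step}(i), with $\ell=2^{-j-1}$ and $c=0$, the ball $B'_\theta$ is dry at time $t+h_j$.

Finally, let $B$ be dry with radius at least $\rho$. Up to a null set, $B$ is the union of the $B'_\theta$ with $B_\theta\subset B$. For $x\notin B$, the infimum of $\phi_\theta(x)$ over these $\theta$ is $\dist(x,B)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the conclusion of Proposition \ref{prop:good} holds for $(t,j)$, then by monotonicity all the functions $\max\{R(\cdot,x),\rho\}$ are constant on $[t,t+h_j]$. Hence $(t,t+h_j)$ does not meet $\cN_\rho$.

(i) Consider the times $t\in\frac12h_j\N\cap[2t_0,T-1]$. The expected number of those for which $\cG(t,j)$ fails is at most $Ch_j^{-1}2^{-j\delta'}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely their number is at most $j^2h_j^{-1}2^{-j\delta'}$ for all large $j$. The corresponding intervals $(t,t+h_j)$ cover $\cN_\rho\cap[3t_0,T-1]$. This set therefore has dimension at most $1-\delta'/(2+\eps)$ on $\Omega_P$. By the choice of $p_0$, $\kappa$ and $\eps$, this number can be made arbitrarily close to $D$. Countable unions over $P$, $T$, $t_0$ and $\rho$ give (i).

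(ii) The upper bound follows from (i). For the lower bound, choose a compact interval $I'\subset I$ on which $R(\cdot,x)$ is positive and not constant. The Stieltjes measure $-\d R(\cdot,x)$ on $I'$ is non-zero and is carried by $\cM(x)$. By Theorem \ref{thm:mono}, it gives mass at most $C_\alpha h^\alpha$ to intervals of length $h$, for each $\alpha<1/2$. The mass distribution principle \cite[Chapter 4]{Fa} gives $\dim_H(\cM(x)\cap I')\ge1/2$.

(iii) Take $t_0<t/2$ and $T>t+1$. By the Borel--Cantelli lemma, almost surely both $\cG(t-h_j/2,j)$ and $\cG(t,j)$ occur for all large $j$. The former gives $t\notin\cN_\rho$, and the latter gives the flatness estimate. We let $\rho\downarrow0$ along a sequence.
\end{proof}

\subsection{Weak critical noise}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose the conclusion fails at $x$. Then one endpoint of the dry interval around $x$ rests for a positive time after having moved, and during this time a rational point near $x$ stays outside the support. By translation and reflection, it suffices to exclude this for the point $0\notin\supp u_0$ and the endpoint to its right.

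Let $T_*$ be the first time at which $R(\cdot,0)$ vanishes. Before $T_*$, we regard $u$ as a function on $\R$ supported in $(0,1)$. It satisfies \eqref{eq:weak} on $\R$, that is,
\begin{equation}\label{eq:line}
\d u=\partial_x^2\mathcal A(u)\,\d t-\partial_x\sigma(u)\,\d W,\qquad\mathcal A(v)=v^m+\frac\Psi2\int_0^v\sigma'^2=(1+c_n\Psi)v^m.
\end{equation}
By Theorem \ref{thm:mono}, $y_t=\min\supp u(t)$ is continuous and non-increasing on $[0,T_*)$. Put $U(t,x)=\int_{-\infty}^xu(t)$. For $\eps>0$ and $j\ge1$, let
\[
T_j=\inf\{t:y_t\le y_0-j\eps\}\wedge T_*,\qquad z_j=y_0-(j+\tfrac12)\eps.
\]
On $\{T_j<T_*\}$, let $L_j\in(0,\infty)$ be the largest $L$ for which
\[
U(T_j,x)\le\frac{(x-z_j)_+^{\gamma+1}}{(\gamma+1)L^\gamma}\qquad\text{for all }x.
\]
We claim that there are $C$ and $\mu\in(0,1)$, independent of $j$ and $\eps$, such that on $\{T_j<T_*\}$
\begin{align}
\P\bigl(T_{j+1}<T_*,\ T_{j+1}-T_j\le\eta\,\big|\,\cF_{T_j}\bigr)&\le C\eta/L_j^2,\label{eq:a}\\
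\P\bigl(T_{j+2}-T_j\ge h\,\big|\,\cF_{T_j}\bigr)&\le C(L_j^2/h)^{1+\mu}.\label{eq:b}
\end{align}

\emph{Proof of \eqref{eq:a}.} We use a stochastic version of the shifting comparison principle \cite{Va}. Starting from $\ell(T_j)=L_j$, solve $\d\ell=n\,\d W-mb\,\ell^{-1}\d t$ until $\ell$ leaves $(L_j/2,2L_j)$. Since $a=2$, the function $\bar u=((x-z_j)_+/\ell)^\gamma$ solves \eqref{eq:line}. Let $\bar U$ be its primitive vanishing at $-\infty$, and put $Q=U-\bar U$. Then $Q_+$ has bounded support and vanishes at time $T_j$. We mollify in space, apply It\^o's formula, and remove the mollification using the local boundedness of $u$ and $\bar u$. This shows that the drift of $\int Q_+^3$ is
\[
-6\int Q_+\Bigl((u-\bar u)\bigl(\mathcal A(u)-\mathcal A(\bar u)\bigr)-\frac\Psi2\bigl(\sigma(u)-\sigma(\bar u)\bigr)^2\Bigr).
\]
It is non-positive by the Cauchy--Schwarz inequality. So $\int Q_+^3$ is a non-negative local supermartingale starting from zero, and it vanishes. Therefore $y_t\ge z_j$ until $\ell$ exits or $T_*$ is reached. By Doob's inequality, $\ell$ exits within time $\eta$ with probability at most $C\eta/L_j^2$.

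\emph{Proof of \eqref{eq:b}.} By the definition of $L_j$ and the monotonicity of $U$, there is an $\cF_{T_j}$-measurable $r\in\{\eps,2\eps,4\eps,\dots\}$ with
\[
U(T_j,z_j+r)\ge C^{-1}r^{\gamma+1}L_j^{-\gamma}.
\]
Put $z=z_j-3r$. Until $T_{j+2}$, the support lies in $[z+r,\infty)$. For $\lambda>\gamma+1$ and $s=2/\gamma$, define
\[
M=\int u\,(x-z)^{-\lambda},\qquad M_*=\int_{z+r}^\infty(x-z)^{\gamma-\lambda},\qquad Y=(M/M_*)^{-s}.
\]
Then $Y(T_j)\le C_\lambda L_j^2$. Let $\zeta=p/(x-z)$, and let $\pi$ denote integration against the probability density $u(x-z)^{-\lambda}/M$. By \eqref{eq:line},
\[
\frac{\d M}{M}=(1+c_n\Psi)\lambda(\lambda+1)\,\pi(\zeta^2)\,\d t-\lambda\,\pi(\zeta)\,\d W.
\]
We have $M=\int_{z+r}^\infty\zeta^\gamma(x-z)^{\gamma-\lambda}$, so H\"older's inequality gives $Y\pi(\zeta^2)\ge1$. Let
\[
c_0=s(1+c_n\Psi)\lambda(\lambda+1)-\tfrac12\bigl(s(s+1)+\mu s^2\bigr)\lambda^2\Psi.
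\]
At $\lambda=\gamma+1$ and $\mu=0$, this equals $2m(\gamma+1)(1-\Psi/\Psi_c)>0$. We may therefore fix $\lambda>\gamma+1$ and $\mu\in(0,1)$ with $c_0>0$. Put $\tilde Y=Y+c_0(t-T_j)$. By It\^o's formula and $\pi(\zeta)^2\le\pi(\zeta^2)$, the drift of $\tilde Y^{1+\mu}$ is at most
\[
(1+\mu)\tilde Y^\mu\bigl(c_0-c_0Y\pi(\zeta^2)\bigr)\le0.
\]
So $\tilde Y^{1+\mu}$ is a non-negative local supermartingale until $T_{j+2}$, which implies \eqref{eq:b}.

\emph{Conclusion.} Put $E_j=\{T_j<T_*\wedge T\}$ and $K_j=\min\{L_j^2,1\}$. We use \eqref{eq:a} with $\eta$ a small multiple of $K_j$. On $E_j$, this gives
\[
K_j\le C\,\E\bigl[(T_{j+1}-T_j)\wedge1+\mathbf 1_{\{T_{j+1}=T_*\}}\,\big|\,\cF_{T_j}\bigr].
\]
The event $E_j\cap\{T_{j+1}=T_*\}$ occurs for at most one $j$, so
\begin{equation}\label{eq:count}
\E\sum_j\mathbf 1_{E_j}K_j\le C(T+2).
\end{equation}
For $h>0$ and $\eta\in(0,1)$, let
\[
F_j=E_j\cap\{T_{j+1}<T_*,\ T_{j+1}-T_j\le\eta,\ T_{j+2}-T_j\ge h\}.
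\]
We use \eqref{eq:b} if $L_j^2\le\eta^{1/3}$, and \eqref{eq:a} otherwise. In both cases $\P(F_j|\cF_{T_j})\le C_h\eta^{\mu/3}\mathbf 1_{E_j}K_j$. By \eqref{eq:count}, $\P(\bigcup_jF_j)\le C_{h,T}\,\eta^{\mu/3}$, uniformly in $\eps$.

Now suppose that $y$ first reaches a level $\bar y<y_0$ at a time $t_1<T$, and stays there until $t_1+h<T_*$. Let $j+1$ be the largest index with $y_0-(j+1)\eps\ge\bar y$. Then $T_j\le T_{j+1}\le t_1$ and $T_{j+2}\ge t_1+h$, and $T_j\to t_1$ as $\eps\to0$. So $\bigcup_jF_j$ occurs for all small $\eps$. By Fatou's lemma, this scenario has probability at most $C_{h,T}\,\eta^{\mu/3}$ for every $\eta$, and hence probability zero. Letting $h\downarrow0$ and $T\uparrow\infty$ completes the proof.
\end{proof}

\appendix

\section{Boundedness of the solution}

We prove Lemma \ref{lem:bounded} by a stochastic De Giorgi iteration, compare \cite{HWW,DG}. For $\varphi=\varphi(v)$,
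\[
\langle\chi,A_{k,i}\varphi\rangle=-\int\partial_i\psi_k\int_0^u\sigma\varphi',\qquad\sum_{k,i}\langle\chi,A_{k,i}^2\varphi\rangle=\int\Bigl(\Psi_3\sigma^2(u)\varphi'(u)-\diver\Psi_2\int_0^u\sigma\sigma'\varphi'\Bigr).
\]
Let $\lambda\ge\max\{1,\|u_0\|_\infty\}$. In \eqref{eq:kin} we take smooth, bounded, non-decreasing approximations of $(v-\lambda)_+$ with derivative at most one, cut off on $[L,L+1]$. We first let $L\to\infty$ and then remove the approximation, using \eqref{eq:q} and the moments of $u$. This gives
\[
X_t^\lambda:=\frac12\int(u(t)-\lambda)_+^2+\int_0^t\!\!\int|\nabla(u-\lambda)_+|^2\le I_t^\lambda+N_t,\qquad I_t^\lambda:=C_1\int_0^t\!\!\int_{\{u>\lambda\}}u^{2n},
\]
where $N$ is a continuous martingale starting from zero. Let $\iota>0$, and stop when $I^\lambda$ reaches $\iota$. The stopped process $\iota+N$ is a non-negative martingale which dominates $X^\lambda$. Therefore
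\begin{equation}\label{eq:leng}
\P\Bigl(\sup_{t\le T}X_t^\lambda>K\iota,\ I_T^\lambda<\iota\Bigr)\le1/K\qquad\text{for all }K\ge1.
\end{equation}

Put $\lambda_j=\lambda(2-2^{-j})$, and let $a_j$ be the measure of $\{u>\lambda_j\}$ in $[0,T]\times\T^d$. The parabolic embedding into $L^{2+4/d}$ gives
\[
(\lambda2^{-j-1})^2a_{j+1}^{d/(d+2)}\le C\sup_{t\le T}X_t^{\lambda_j}.
\]
Choose $r<\infty$ with $\mu:=(1-1/r)(1+2/d)>1$, and choose $Q$ with $Q^{\mu-1}\ge8^{1+2/d}$. Put
\[
\bar a_j=TQ^{-j},\qquad\iota_j=2C_1K\bar a_j^{1-1/r},\qquad\Gamma=\|u^{2n}\|_{L^r([0,T]\times\T^d)}.
\]
If $\Gamma\le K$ and $a_j\le\bar a_j$, then $I_T^{\lambda_j}<\iota_j$ by H\"older's inequality. By \eqref{eq:leng}, outside an event of probability $2^{-j}/K$ we then have
\[
a_{j+1}\le\bigl(CK^28^j\lambda^{-2}\bar a_j^{1-1/r}\bigr)^{1+2/d}\le\bar a_{j+1},
\]
provided that $\lambda$ is large depending on $K$ but not on $j$. Since $a_0\le T$, induction shows that $u\le2\lambda$ almost everywhere, outside an event of probability $\P(\Gamma>K)+2/K$. Continuity in $L^1$ extends the bound to every time. We conclude by letting $K\to\infty$. \qed

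\section{Estimates for the characteristic flow}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
(i) The process $W$ is a Wiener process in $C^N(\T^d)$ for every $N$, so it is $\alpha$-H\"older continuous in these spaces. For deterministic $s$,
\[
\Phi_{s,t}-\id-V_{s,t}=\sum_{k,i}\int_s^t\bigl(\tilde A_{k,i}(\Phi_{s,r})-\tilde A_{k,i}\bigr)\,\d\beta_k^{(i)}+\int_s^t\tilde A_0(\Phi_{s,r})\,\d r,
\]
where $\tilde A_0$ is the smooth, compactly supported It\^o correction. All spatial derivatives of $\Phi_{s,r}-\id$ are $O((r-s)^{1/2})$ in every $L^N(\Omega)$, uniformly in space \cite[Section 4.6]{Ku}. The Burkholder--Davis--Gundy inequality and Sobolev's embedding yield
\[
\E\sup_{t\in[s,s+h]}\|\Phi_{s,t}-\id-V_{s,t}\|_{C^3}^N\le C_Nh^N.
\]
By the Borel--Cantelli lemma, this supremum of norms is at most $Ch^{2\alpha}$ for all $h=2^{-j}$ and $s\in\frac h2\N_0\cap[0,T]$. A general short interval $[s,t]$ lies in such an interval $[s_0,s_0+h]$ with $h\le4(t-s)$. Then $\Phi_{s_0,s}^{-1}=\id-V_{s_0,s}+O(h^{2\alpha})$ in $C^2$, and
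\[
\Phi_{s,t}=\Phi_{s_0,t}\circ\Phi_{s_0,s}^{-1}=\id+V_{s,t}+O(h^{2\alpha})\quad\text{in }C^2.
\]
For intervals which are not short, the bounds follow from the continuity of the flow.

(ii) This is a form of Krylov's square root law \cite{Kr}. Oscillations are measured in $C^3$. For fixed $t$, the variables
\[
\xi_i=2^i\osc\bigl(W;[t-4^{-i},t-4^{-i-1}]\bigr)
\]
are independent and identically distributed, and $\E e^{2\xi_i}<\infty$ by Fernique's theorem. Put $O_j(t)=2^j\osc(W;[t-4^{-j},t])$. Then $O_j(t)\le\sum_{i\ge j}2^{j-i}\xi_i$, and so
\[
\sum_{j=N-1}^{2N-1}O_j(t)\le2\sum_{i=N-1}^{2N-1}\xi_i+\sum_{i\ge2N}2^{2N-i}\xi_i.
\]
The exponential of the right-hand side has expectation at most $C^N$. Hence, for a deterministic $K_0$,
\[
\P\bigl(O_j(t)>K_0\text{ for all }N-1\le j\le2N-1\bigr)\le(Ce^{-K_0})^N\le32^{-N}.
\]
We sum over the $O(16^N)$ points of $4^{-2N}\N\cap[t_0,T+1]$ and apply the Borel--Cantelli lemma. For arbitrary $t\in[t_0,T]$, let $t'\ge t$ be the next grid point. Then $[t-4^{-j-1},t]\subset[t'-4^{-j},t']$ for $j\le2N-1$. So for large $N$ there is a $j\in[N,2N]$ with $O_j(t)\le2K_0$. By (i) with $\alpha>1/4$,
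\[
\Xi(t-4^{-j},t)\le C_PK_02^{-j}+C4^{-2\alpha j}\le(C_PK_0+1)2^{-j}
\]
for large $j$, where $C_P$ is deterministic.
\end{proof}

\section{The kinetic equation along the flow}

\begin{proof}[Proof of Lemma \ref{lem:path}]
First let $s=0$, and let $\varphi_0\in C_c^\infty(\T^d\times(0,\infty))$ be independent of time. The function $\varphi(t)=\varphi_0\circ\Phi_{0,t}^{-1}$ is smooth in space and solves
\[
\d\varphi=\frac12\sum_{k,i}\tilde A_{k,i}^2\varphi\,\d t-\sum_{k,i}\tilde A_{k,i}\varphi\,\d\beta_k^{(i)},
\]
see \cite[Sections 4.4 and 6.1]{Ku}. The flow preserves $\{z>0\}$. After localizing with stopping times, we may thus assume that $\varphi$ is supported in a fixed compact subset of $\T^d\times(0,\infty)$ and is bounded in $H^{N+2}$, with $N$ large. By \eqref{eq:kin}, the product of $\chi$ with a cutoff function equal to one near this set is a continuous semimartingale in $H^{-N}$.

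We apply It\^o's product rule to the pairing of $H^{-N}$ and $H^N$. This gives \eqref{eq:path}, with the time integrals of the additional terms
\[
\sum_{k,i}\bigl\langle\chi,(A_{k,i}-\tilde A_{k,i})\varphi\bigr\rangle\,\d\beta_k^{(i)}+\sum_{k,i}\bigl\langle\chi,\bigl(\tfrac12A_{k,i}^2+\tfrac12\tilde A_{k,i}^2-A_{k,i}\tilde A_{k,i}\bigr)\varphi\bigr\rangle\,\d t.
\]
On $\Omega_P$ we have $\tilde A_{k,i}=A_{k,i}$ near the support of $\chi$. Hence all these integrands vanish on $\Omega_P$, and so do their integrals, almost surely.

The resulting identity contains no stochastic integral, and it is continuous under $C^1$-convergence of test functions with supports in a fixed compact set. Using a countable dense family, we see that it holds for all $\varphi_0\in C_c^1$ outside a single null set. It extends to test functions of the form $f(r)\varphi_0(x,v)$ by integration by parts in time, and then to general time-dependent ones by density. Finally, $\varphi_0(r)\circ\Phi_{s,r}^{-1}=(\varphi_0(r)\circ\Phi_{0,s})\circ\Phi_{0,r}^{-1}$, which covers every starting time $s$.
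\end{proof}

\end{document}
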